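\documentclass[aps,pre,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\mean}[1]{\langle #1 \rangle}
\renewcommand{\vec}[1]{\mathbf #1}
\newcommand{\mat}[1]{\mathsf #1}
\newcommand{\shr}{\dot{\gamma}}
\newcommand{\br}{\boldsymbol\rho}
\newcommand{\id}{\mathbf 1}
\newcommand{\T}{\text{T}}

\begin{document}

\title{Kinetic Temperature as Fluctuation-Dissipation Ratio of a Sheared
  Hard-Sphere Suspension: An Exact Result without Confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We relate the response of a tagged sphere to its velocity autocorrelation
  in a sheared suspension of $N$ hard spheres with underdamped Langevin
  dynamics. We take the limit of weak solvent friction at bounded kinetic
  temperature and pressure. The fluctuation-dissipation theorem then holds
  exactly with the instantaneous kinetic temperature in place of the bath
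  temperature, apart from an explicit $1/N$ term. Using the mean kinetic
  temperature instead causes an error no larger than the relative
  fluctuation of the total kinetic energy. Neither the density nor the
  heating has to be small, and we assume no cage, molecular chaos, or
  ergodicity. A solvable trap shows that confinement alone does not produce
  this equivalence.
\end{abstract}

\maketitle


\section{Introduction}

In thermal equilibrium one temperature fixes both the kinetic energy of a
particle and, through the fluctuation-dissipation theorem (FDT), the ratio of
its correlations to its response~\cite{kubo}. In a driven system the two
measurements need not agree. Whether they do is a basic test for the concept
of an effective temperature~\cite{cugl97}.

For a non-equilibrium steady state (NESS) there are exact response
formulas~\cite{agar72,spec06,baie09}, and the violation of the FDT is tied to
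dissipation~\cite{cdk97,hara05}. Recent work has added sharp inequalities and
identities, including for underdamped dynamics~\cite{dech26,gu26,vu26}. The
temperature in these relations is that of the bath. They do not tell us when
the FDT is restored at a \emph{different} temperature.

Sheared fluids have been a testing ground for this
question~\cite{bert02,szam04,haxt12}. Lander, Seifert, and Speck found in
simulations that the fluctuation-dissipation ratio (FDR) of a tagged particle
stays close to its kinetic temperature~\cite{land10,land12}. They explained
this approximately by replacing the neighbors with a harmonic
cage~\cite{land12}. The equivalence would also follow from Maxwellian
velocities that are independent of the positions~\cite{pugl07}. Kinetic
theory suggests such a state for heavy particles, but it presupposes
molecular chaos~\cite{sang96,taka20}. Neither approximation comes with a
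bound on its error in a dense system.

In this paper we derive the equivalence from the full many-body dynamics of
hard spheres in the limit of weak friction. We first show with a toy model
that a cage does not suffice. For the suspension we then combine two facts:
the solvent fixes the Fisher information of the velocities~\cite{ciam25}, and
collisions defocus neighboring trajectories~\cite{sina70,wojt88,cher07}.
Together they force the many-body distribution to become isotropic in
velocity space. The outcome is the exact FDT Eq.~\eqref{eq:main} and the
error bound Eq.~\eqref{eq:bound}.


\section{Fluctuation-dissipation ratio}
\label{sec:fdr}

We consider $N\geqslant2$ identical spheres in a solvent flowing with
velocity $\shr\mat E\vec r$, where $\mat E\equiv\vec e_x\vec e_y^\T$ and
$\shr>0$. As in Ref.~\cite{land12}, the diameter, the bath temperature, and
the free diffusion coefficient are unity, and $m$ is the reduced mass. The
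equations of motion read
\begin{equation}
  m\ddot{\vec r}_k = \vec F_k + \delta_{k1}\vec f
  - (\dot{\vec r}_k-\shr\mat E\vec r_k) + \boldsymbol\xi_k .
\end{equation}
Here $\vec F_k$ is the interaction force, $\vec f$ is a small force on the
tagged particle, and the $\boldsymbol\xi_k$ are independent white noises of
strength $2$. The box has edge length $L>2$ and Lees-Edwards boundary
conditions~\cite{lees72}, so that periodic images are displaced by
$L(\id+\gamma\mat E)\vec l$ with $\vec l\in\mathbb Z^3$. We count the strain
$\gamma$ modulo one as a state variable. It is uniformly distributed in the
NESS.

The center of mass moves as an independent free particle, which collisions
cannot thermalize. We remove it and use positions $\vec q_k$ relative to it.
At fixed $m$ this changes response and correlations only by terms of order
$1/N$. The vector $\vec q=(\vec q_1,\dots,\vec q_N)$ lies in the space
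$V=\{\sum_k\vec q_k=0\}$ of dimension $n\equiv3(N-1)$, and all gradients are
taken within $V$. With
\begin{equation}
  \tau\equiv t/\sqrt m, \qquad \nu\equiv1/\sqrt m, \qquad
  g\equiv\shr\sqrt m
\end{equation}
the unperturbed dynamics becomes $\dd\gamma/\dd\tau=g$ and
\begin{equation}
  \label{eq:lang}
  \frac{\dd\vec q}{\dd\tau}=\vec w, \qquad
  \frac{\dd\vec w}{\dd\tau}=\vec F-\nu\vec p+\sqrt{2\nu}\,\boldsymbol\eta ,
\end{equation}
where $\boldsymbol\eta$ is unit white noise in $V$. The velocity relative to
the flow, $\vec p_k\equiv\vec w_k-g\mat E\vec q_k$, is the same for all
images. We define the instantaneous kinetic temperature, its mean, and its
relative fluctuation by
\begin{equation}
  \hat\theta\equiv\frac{\vec p^2}{n}, \qquad
  \theta\equiv\mean{\hat\theta}, \qquad
  \sigma^2\equiv\frac{\mean{(\hat\theta-\theta)^2}}{\theta^2}.
\end{equation}
Brackets denote averages in the unperturbed NESS. As is customary, we assume
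that at finite $m$ this state exists and has an exchange-symmetric density
$\psi(\gamma,\vec q,\vec p)$ that permits integration by parts. We do not
assume that this regularity is uniform in $m$.

A force pulse shifts the velocities and thereby the density. The response
$R_{ab}(\tau)\equiv\delta\mean{p_{1a}(\tau)}/\delta f_b(0)$ is
therefore~\cite{agar72}
\begin{equation}
  \label{eq:R}
  \mat R(\tau)=-\mean{\vec p_1(\tau)\vec s_1^\T(0)}, \qquad
  \vec s\equiv\nabla_{\vec p}\ln\psi .
\end{equation}
We compare it with the velocity autocorrelation function
$\mat C(\tau)\equiv\mean{\vec p_1(\tau)\vec p_1^\T(0)}$. The scaling
multiplies both functions by $m$ and leaves the FDR $X_a\equiv C_{aa}/R_{aa}$
unchanged. Initially $\mat R(0)=(1-1/N)\id$, and $X_a(0)\equiv\theta_a$ is
the kinetic temperature in direction $a$.

For smooth forces, stationarity of $\mean{p_{1a}^2}$ gives
$C_{aa}'(0^+)=-\nu(1-1/N)$, and Eq.~\eqref{eq:lang} gives the same value for
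$R_{aa}'(0^+)$. Hence $X_a'(0^+)=\nu(\theta_a-1)$. This suggests looking for
an exact equivalence with $\theta_a\neq1$ in the limit $\nu\to0$.

To control $\vec s$ we multiply the stationary Fokker-Planck equation by
$\ln\psi$ and integrate. Streaming and elastic collisions preserve phase
space volume and drop out. The solvent term
$\nu\nabla_{\vec p}\cdot(\vec p\psi+\nabla_{\vec p}\psi)$ leaves
\begin{equation}
  \label{eq:sum}
  \mean{\vec s^2}=n
\end{equation}
for all $\nu>0$ and all $g$. This sum rule for the Fisher information appears
in Ref.~\cite{ciam25}. Since $\mean{\vec p\cdot\vec s}=-n$, it implies
\begin{equation}
  \label{eq:res}
  \mean{(\vec s+\vec p/\theta)^2}=n(1-1/\theta),
\end{equation}
and in particular $\theta\geqslant1$. The Cauchy-Schwarz argument of
Ref.~\cite{cdk97}, applied to Eq.~\eqref{eq:R}, then yields
\begin{equation}
  \label{eq:cs}
  |C_{ab}(\tau)/\theta-R_{ab}(\tau)|\leqslant3\sqrt{\theta-1}.
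\end{equation}
This bound is small only if kinetic and bath temperature nearly coincide.
Equation~\eqref{eq:res} shows the obstacle. In a heated state $\vec s$ never
approaches the Maxwellian form $-\vec p/\theta$ in mean square, however weak
the friction.


\section{Trapped particle}

We first test whether confinement is enough. The cage approximation of
Ref.~\cite{land12} linearizes the force around a slowly moving center and
predicts
\begin{equation}
  \label{eq:cage}
  C_{aa}(\tau)=\theta_aR_{aa}(\tau)
  +\sum_{b\neq a}\mean{p_ap_b}R_{ab}(\tau).
\end{equation}
Its premises hold exactly for a single particle in a permanent harmonic cage
whose center is carried along by the flow. In this section $\vec q$ is the
displacement from that center. It obeys Eq.~\eqref{eq:lang} with
$F_a=-k_aq_a$, and the $z$ component decouples.

\subsection{Stationary moments}

The $y$ motion is in equilibrium, $\mean{w_y^2}=k_y\mean{q_y^2}=1$.
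Stationarity of $\mean{q_aq_b}$ gives $\mean{q_aw_a}=0$ and
$\mean{q_yw_x}=-\mean{q_xw_y}\equiv B$. The remaining cross moments satisfy
\begin{align*}
  2\nu\mean{w_xw_y}&=(k_x-k_y)B, \\
  k_y\mean{q_xq_y}&=\mean{w_xw_y}+\nu B, \\
  k_x\mean{q_xq_y}&=\mean{w_xw_y}-\nu B+\nu g/k_y .
\end{align*}
Solving for $B$ we find
\begin{equation}
  B=\frac{2\nu^2g}{(k_x-k_y)^2+2\nu^2(k_x+k_y)} .
\end{equation}
Finally, $\mean{w_x^2}=1+gB$ and
$k_x\mean{q_x^2}=\mean{w_x^2}+\nu g\mean{q_xq_y}$.

\subsection{The FDT}

For $k_x\neq k_y$ and $\nu\to0$ all cross moments vanish. We are left with
independent oscillators of frequencies $\omega_a=\sqrt{k_a}$. From
$p_x=w_x-gq_y$ we obtain $\theta_x=1+g^2/k_y$, $\mean{p_xp_y}=0$,
$R_{xx}=\cos\omega_x\tau$, and
\begin{equation}
  \label{eq:trap}
  C_{xx}-\theta_xR_{xx}=(\theta_x-1)(\cos\omega_y\tau-\cos\omega_x\tau).
\end{equation}
According to Eq.~\eqref{eq:cage} this difference should vanish, but it is as
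large as the heating itself. For $\omega_y=2\omega_x$ the FDR at
$\tau=\pi/\omega_x$ is $2-\theta_x$, which lies below the bath temperature.

Friction and shear enter only through $\nu/\omega_a$ and $g/\omega_a$. The
same result therefore describes arbitrarily stiff cages at fixed mass with
$k_a\propto\shr^2$. The term missing from Eq.~\eqref{eq:cage} involves
$\mean{q_yp_x}=-g/k_y$. Homogeneity decorrelates the velocity from the
absolute position, but not from the displacement within the cage.


\section{Tagged particle in a suspension}

We now turn to hard spheres. A contact is labeled by $(i,j,\vec l)$, with
separation and relative velocity
\begin{equation}
  \label{eq:contact}
  \begin{split}
    \br&\equiv\vec q_i-\vec q_j-L(\id+\gamma\mat E)\vec l, \\
    \vec c&\equiv\vec w_i-\vec w_j-gLl_y\vec e_x .
  \end{split}
\end{equation}
At $|\br|=1$ the velocity is reflected, $\vec c\to\mat O\vec c$ with
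$\mat O\equiv\id-2\br\br^\T$, while $\vec w_i+\vec w_j$ is unchanged. We
write $c_\rho\equiv\vec c\cdot\br/|\br|$. Let $J$ be the mean of
$\sum|c_\rho|$ over all collisions per unit time $\tau$, so that $J/3L^3$ is
the collisional pressure.

\subsection{Limit of weak friction}
\label{sec:limit}

We fix $N$ and $L$ and consider any sequence of steady states with
\begin{equation}
  \label{eq:limit}
  m\to\infty, \qquad g,\ \theta,\ J\ \text{bounded}.
\end{equation}
The bound on $J$ excludes jamming. There is no other restriction on the
density. In Appendix~\ref{sec:conv} we show that along a subsequence $g$
converges and the states converge weakly to a density. We again call the
limits $g$ and $\psi$. They have the following properties.

(i) The density has locally integrable derivatives with respect to $\vec q$
and $\vec w$. Moreover, $\mean{\vec p^2}<\infty$ and
$\mean{\vec s^2}\leqslant n$.

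(ii) Almost every state drawn from $\psi$ has a frictionless ($\nu=0$)
trajectory with finitely many collisions in any finite time, all of them
binary and non-grazing. The density is invariant under this dynamics.

(iii) If $\sigma$ is also bounded, then $\theta$, $\mat C(\tau)$, and
$\mat R(\tau)$ converge for every $\tau$. Their limits are given by the
formulas of Sec.~\ref{sec:fdr}, evaluated with $\psi$ and the frictionless
dynamics.

The limit is thus a conserved quantity with one derivative. Conserved
quantities of this kind are known to govern diffusion in strong
flows~\cite{bere05,cons08}. For hard spheres, ergodicity has been proved for
the unsheared torus with connected configuration space~\cite{sima13}. For
dense systems in a rectangular box with connected collision graph, Smirnov
has shown, answering a question of Kozlov, that conserved polynomials in the
momenta depend on the energy alone~\cite{smir26}. Neither result covers our
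case, so we determine $\psi$ directly.

\subsection{Dispersing collisions}

We use the defocusing property of Refs.~\cite{sina70,wojt88}, which was
applied to the normals of invariant surfaces in Ref.~\cite{cher07}. Consider
a collision with incoming velocity $\vec c^-$ and $c_\rho<0$. A neighboring
trajectory at the same strain collides later by
$\delta\tau=-\br\cdot\delta\br^-/c_\rho$. Its contact point is shifted by
$\vec d=\delta\br^-+\vec c^-\delta\tau$, which is perpendicular to $\br$.
Linearizing the collision rule gives
\begin{align*}
  \delta\br^+&=\vec d-\vec c^+\delta\tau=\mat O\,\delta\br^-, \\
  \delta\vec c^+&=\mat O\,\delta\vec c^-
  -2(\vec d\cdot\vec c^-)\br-2c_\rho\vec d .
\end{align*}
Now take two such perturbations $\alpha$ and $\beta$. With
$\br\cdot\delta\br^+=c_\rho\delta\tau$ and
$\vec d\cdot\vec c^+=\vec d\cdot\vec c^-$ we find
\begin{equation}
  \label{eq:jump}
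  \delta\br^+_\alpha\cdot\delta\vec c^+_\beta
  -\delta\br^-_\alpha\cdot\delta\vec c^-_\beta
  =2|c_\rho|\,\vec d_\alpha\cdot\vec d_\beta .
\end{equation}
The relative coordinate enters scalar products in $V$ with a factor $1/2$,
and the coordinates orthogonal to it are unaffected. The right hand side of
Eq.~\eqref{eq:jump} is symmetric, so the dynamics is symplectic in
$(\vec q,\vec w)$. Setting $\alpha=\beta$ shows that
$\delta\vec q\cdot\delta\vec w$ cannot decrease in a collision.

The function $D(\tau)\equiv\delta\vec q^2(\tau)$ is continuous because
$\mat O$ is orthogonal. Its slope $2\delta\vec q\cdot\delta\vec w$ grows at
the rate $2\delta\vec w^2$ between collisions and can only jump upwards.
Hence $D$ is convex, and
\begin{equation}
  \label{eq:convex}
  D(2)-2D(1)+D(0)\geqslant
  2\int_0^2\dd\tau\,\min\{\tau,2-\tau\}\,\delta\vec w^2 .
\end{equation}

We apply this inequality to the particular initial perturbation
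\begin{equation}
  \label{eq:field}
  (\delta\vec q,\delta\vec w)
  =(\nabla_{\vec w}\ln\psi,-\nabla_{\vec q}\ln\psi),
\end{equation}
where $\nabla_{\vec q}$ is taken at fixed $\vec w$. This is the Hamiltonian
vector field of the conserved function $\ln\psi$. Since the dynamics is
symplectic, the chain rule maps it onto the same field at the evolved state.
For $\tau=0,1,2$ we therefore have $D(\tau)=\vec s^2(\tau)$ almost surely.

By (i) and (ii) these three quantities have the same finite mean. The left
hand side of Eq.~\eqref{eq:convex} thus averages to zero, and $\delta\vec w$
must vanish. Since $\delta\vec w$ keeps its initial value until the first
collision, we conclude that
\begin{equation}
  \label{eq:flat}
  \nabla_{\vec q}\psi=0
\end{equation}
almost everywhere. This includes the set $\psi=0$, on which a weak gradient
vanishes almost everywhere in any case.

\subsection{Isotropy of the velocities}

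At given $\gamma$, let $\mathcal D\subset V$ be a connected component of the
configurations with all $|\br|>1$. At high density there may be many such
components. By Eq.~\eqref{eq:flat}, $\psi=\Phi(\vec w)$ on $\mathcal D$. For
$g>0$ invariance under free flight also gives $\partial_\gamma\psi=0$, so the
same $\Phi$ applies at neighboring strains.

We call a contact \emph{active} if it is the only contact at some boundary
point of $\mathcal D$. It then occurs for an open set of directions $\br$.
Following trajectories through this collision shows that $\Phi$ is invariant
under the corresponding reflections of $\vec c$. Products of two such
reflections give all small rotations about several axes, so the reflections
generate $O(3)$. Hence $\Phi$ is invariant under every orthogonal
transformation of $\vec c$, for each active contact.

Appendix~\ref{sec:geo} establishes two geometric facts. The active contacts
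link all $N$ spheres into a connected graph. Furthermore, they cannot all
have $l_y=0$, whichever images we choose to represent the spheres.

Suppose that $g>0$ and $\Phi\neq0$. By the $O(3)$ symmetry, the mean velocity
$\bar{\vec w}$ of $\Phi$ satisfies
\begin{equation}
  \bar{\vec w}_i-\bar{\vec w}_j=gLl_y\vec e_x
\end{equation}
for every active contact. Choose the images such that $l_y=0$ along a
spanning tree of the graph. Then all $\bar{\vec w}_i$ are equal, and $l_y=0$
for every active contact. This is a contradiction. The
conditions~\eqref{eq:limit} therefore imply
\begin{equation}
  \label{eq:slow}
  g=\shr\sqrt m\to0 ,
\end{equation}
and $\vec w=\vec p$ in the limit.

The inversion $\vec c\to-\vec c$ now exchanges $\vec p_i$ and $\vec p_j$.
Since the graph is connected, $\Phi$ is symmetric under all permutations of
the velocities. It is thus invariant under rotations of the relative velocity
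of \emph{every} pair. Differentiating along these rotations gives
\begin{equation}
  \vec s_i-\vec s_j=-\beta_{ij}(\vec p)\,(\vec p_i-\vec p_j)
\end{equation}
with scalars $\beta_{ij}=\beta_{ji}$. For $N>2$ we add these equations around
a triangle $ijk$. Two of its relative velocities are linearly independent
almost everywhere, so $\beta_{ij}=\beta_{jk}=\beta_{ki}$. Because
$\sum_k\vec s_k=\sum_k\vec p_k=0$, the vector $\vec s$ is then parallel to
$\vec p$. For almost every $\gamma$ and on every component we arrive at
\begin{equation}
  \label{eq:iso}
  \psi=\Phi(P), \qquad P\equiv|\vec p| .
\end{equation}

Equation~\eqref{eq:slow} does not say that the heating is small. Suppose that
the compressibility factor is bounded, $J\leqslant\text{const}\times\theta$.
The contradiction above then shows that $\theta\to\infty$ as $m\to\infty$ at
every fixed $g>0$. If $\theta$ varies continuously with the strain rate, each
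prescribed value $\theta>1$ is therefore realized by a
sequence~\eqref{eq:limit}.

\subsection{The FDT}

For $g=0$ the speed $P$ is conserved, and changing it only rescales time. The
direction $\vec u\equiv\vec p/P$ thus evolves as a function of the path
length $\lambda=P\tau$. We define
\begin{equation}
  \mat G(\lambda)\equiv n\,\overline{\vec u_1(\lambda)\vec u_1^\T(0)},
\end{equation}
where the bar averages uniformly over initial directions and over one
component, modulo periodic images. This uniform measure is invariant and has
$\overline{u_{1a}^2}=(1-1/N)/n$. The Cauchy-Schwarz inequality gives
\begin{equation}
  \label{eq:G}
  |G_{ab}(\lambda)|\leqslant1-1/N .
\end{equation}
From Eq.~\eqref{eq:iso} we obtain
$\mat C(\tau)=\mean{\hat\theta\,\mat G(P\tau)}$ and
\begin{equation}
  \label{eq:Ct}
  \tilde{\mat C}(\tau)\equiv
  \left\langle\frac{\vec p_1(\tau)\vec p_1^\T(0)}{\hat\theta}\right\rangle
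  =\mean{\mat G(P\tau)} .
\end{equation}

For the response we insert $\vec s=\vec u\,\Phi'/\Phi$ into
Eq.~\eqref{eq:R}. We absorb the angular and configurational volumes into
$\Phi$ and set
$\mat H(\lambda)\equiv\int_0^\lambda\dd\lambda'\,\mat G(\lambda')$. One
component then contributes to $n\int_0^\tau\dd\tau'\,\mat R(\tau')$ the
amount
\begin{multline*}
  -\int_0^\infty\dd P\,P^{n-1}\Phi'(P)\,\mat H(P\tau) \\
  =\int_0^\infty\dd P\,P^{n-1}\Phi(P)
  \left[\frac{n-1}{P}\mat H(P\tau)+\tau\mat G(P\tau)\right].
\end{multline*}
The boundary terms are bounded by $\tau P^n\Phi$. They vanish because
$P^{n-1}\Phi$ and $P^n\Phi'$ are integrable by (i). Summing over components
and averaging over $\gamma$ leads to
\begin{equation}
  \label{eq:int}
  \int_0^\tau\dd\tau'\,(\mat R-\tilde{\mat C})
  =\frac1n\left[\tau\tilde{\mat C}(\tau)
    -\int_0^\tau\dd\tau'\,\tilde{\mat C}\right].
\end{equation}
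Both $\mat R$ and $\tilde{\mat C}$ are continuous, since a collision at a
prescribed time has probability zero. Differentiating for $\tau>0$, we obtain
the exact FDT
\begin{equation}
  \label{eq:main}
  \boxed{\mat R(\tau)=\left[1+\frac{\tau}{3(N-1)}\frac{\dd}{\dd\tau}\right]
  \left\langle\frac{\vec p_1(\tau)\vec p_1^\T(0)}{\hat\theta}\right\rangle}
\end{equation}
which is our main result. By (iii) it holds for every limit of a
sequence~\eqref{eq:limit} with bounded $\sigma$, and for all matrix elements.
The bath temperature has dropped out.

To pass to the mean kinetic temperature we write
\begin{equation}
  \mat C/\theta-\tilde{\mat C}
  =\mean{(\hat\theta/\theta-1)\mat G(P\tau)} .
\end{equation}
By Eq.~\eqref{eq:G} each element is at most $\sigma$ in magnitude. Between
times $\tau_1$ and $\tau_2$, the right hand side of Eq.~\eqref{eq:int}
changes by at most $2\tau_2(1-1/N)/n=2\tau_2/3N$. For any fixed window
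$0\leqslant\tau_1<\tau_2$ the steady states at finite mass therefore obey
\begin{multline}
  \label{eq:bound}
  \left|\frac{1}{\tau_2-\tau_1}\int_{\tau_1}^{\tau_2}\dd\tau
    \left[\frac{C_{ab}(\tau)}{\theta}-R_{ab}(\tau)\right]\right| \\
  \leqslant\sigma+\frac{2}{3N}\frac{\tau_2}{\tau_2-\tau_1}+o(1),
\end{multline}
where $o(1)$ vanishes as $m\to\infty$.

This bound holds along the whole sequence~\eqref{eq:limit}, with no
assumption on $\sigma$. Indeed, suppose that a subsequence violated it by a
fixed margin. Then $\sigma$ would be bounded along that subsequence by
Eq.~\eqref{eq:cs}, and we could extract a limit obeying (iii). The time
integral converges by dominated convergence, and $\sigma$ can only drop in
the limit. The limit state would thus violate the inequality just derived
for it.

In contrast to Eq.~\eqref{eq:cs}, the heating $\theta-1$ does not appear in
Eq.~\eqref{eq:bound}. The quantity $\sigma$ is static and can be measured
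without perturbing the system. Whenever the total kinetic energy
self-averages, the explicit terms vanish for large $N$ on arbitrarily narrow
fixed windows. This is consistent with Eq.~\eqref{eq:res} because $\vec s$
converges only weakly. Part of the Fisher information can reside in ever
finer structure of $\psi$, which does not affect the response at fixed
$\tau$.


\section{Summary}

We have determined how response and velocity correlations are related in an
unjammed, sheared hard-sphere suspension at weak friction. The FDR is the
instantaneous kinetic temperature up to an explicit finite-size term,
Eq.~\eqref{eq:main}. Replacing it by the mean kinetic temperature costs at
most the relative energy fluctuation, Eq.~\eqref{eq:bound}. For this system
the approximate relation of Ref.~\cite{land12} thus gives way to an exact
one, without an expansion in the density or in $\theta-1$.

Confinement is not necessary for the equivalence, since the derivation also
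covers a dilute gas. It is not sufficient either, as Eq.~\eqref{eq:trap}
shows. What matters is that collisions defocus trajectories while the solvent
keeps the Fisher information finite.

Several questions remain open. We expect $\sigma\sim N^{-1/2}$ away from
bistability but have not proved it. The limit $m\to\infty$ is taken at fixed
$N$ and $\tau$, and we have no rate of convergence. Our result therefore does
not imply a long-time Einstein relation, and it leaves room for a second
temperature on the slow time scales of sheared glasses~\cite{bert02}.
Finally, soft forces can focus trajectories. The Yukawa suspension simulated
at $m=1$ in Ref.~\cite{land12} is not covered and would require, in
particular, a substitute for Eq.~\eqref{eq:convex}.


\appendix

\section{Convergence of the steady states}
\label{sec:conv}

Here we prove (i)--(iii) of Sec.~\ref{sec:limit}, using standard facts on
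weak convergence~\cite{bill99}.

\emph{Compactness.} Strain and configuration range over a compact set, and
$\mean{\vec p^2}$ is bounded. A subsequence of the steady states therefore
converges weakly to a probability measure $\mu$ with finite
$\mean{\vec p^2}$ and uniformly distributed $\gamma$. We may assume that $g$
converges as well. For a vector field $\vec h$, Eq.~\eqref{eq:sum} gives
\begin{equation}
  \label{eq:dual}
  \mean{\nabla_{\vec p}\cdot\vec h}^2=\mean{\vec h\cdot\vec s}^2
  \leqslant n\mean{\vec h^2}.
\end{equation}
For smooth $\vec h$ of compact support the outer inequality passes to the
limit. The Riesz theorem then provides a function $\vec s$ with
$\mean{\vec s^2}\leqslant n$ such that, under $\mu$,
\begin{equation}
  \label{eq:parts}
  \mean{\nabla_{\vec p}\varphi}=-\mean{\varphi\,\vec s}
\end{equation}
for all test functions $\varphi$.

\emph{No weight on contacts.} Fix a pair $ij$ and use its nearest image. For
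$1<1+\epsilon<L/2$, let $I$ be the indicator of $|\br|<1+\epsilon$ and set
$\chi\equiv I[1-(|\br|-1)/\epsilon]$. Between collisions $\chi c_\rho$ has
the drift
\begin{equation*}
  -\frac{Ic_\rho^2}{\epsilon}
  +\frac{\chi}{|\br|}\left[\vec c^2-c_\rho^2
    -\nu\br\cdot(\vec p_i-\vec p_j)\right].
\end{equation*}
Collisions change it at a mean rate of at most $2J$. Since
$\vec c=\vec p_i-\vec p_j+g\mat E\br$, stationarity and
Eq.~\eqref{eq:limit} give $\mean{Ic_\rho^2}=O(\epsilon)$ uniformly in $m$.
In Eq.~\eqref{eq:dual} we now choose
$\vec h_i=-\vec h_j=Ic_\rho\br/|\br|$ and all other components zero. This
yields
\begin{equation*}
  2\mean{I}^2\leqslant n\mean{Ic_\rho^2}=O(\epsilon).
\end{equation*}
The set $I=1$ is relatively open, so the bound on $\mean I$ carries over to
$\mu$. Letting $\epsilon\to0$ shows that contacts have zero weight.

\emph{Existence of a density.} We use the variables
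$z=(\gamma,\vec q,\vec w)$ and test functions supported away from contacts.
In the limit, stationarity becomes
\begin{equation*}
  \mean{(g\partial_\gamma+\vec w\cdot\nabla_{\vec q})\varphi}=0 .
\end{equation*}
Hence $\mean{\varphi\circ T_\tau}=\mean\varphi$ for small $\tau$, where
$T_\tau z\equiv(\gamma+g\tau,\vec q+\tau\vec w,\vec w)$ is the free flight.
We apply Eq.~\eqref{eq:parts} to $\varphi\circ T_\tau$, whose velocity
gradient is
$(\nabla_{\vec w}\varphi+\tau\nabla_{\vec q}\varphi)\circ T_\tau$, and find
\begin{equation*}
  \tau\mean{\nabla_{\vec q}\varphi}
  =-\mean{\varphi\,(\vec s\circ T_{-\tau}-\vec s)} .
\end{equation*}
For almost every $\gamma$, all first derivatives of the conditional measure
are thus locally integrable functions times that measure. A measure whose
first derivatives are locally finite measures has a density. The derivatives
are then locally integrable functions as well, which proves (i).

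\emph{Trajectories.} Call a frictionless trajectory regular on $[0,\tau]$ if
it has finitely many collisions, all binary, non-grazing, and away from the
end points. Apart from a set of zero volume, trajectories stay regular as
long as $|\vec p|$ is bounded. This follows from the standard argument of
Refs.~\cite{alex75,gall13}. One divides time into steps $\delta$ and, at each
step, discards the states in which two pairs are within $O(\delta)$ of
contact. These have volume $O(\delta^2)$. Since volume is preserved, the
total loss is $O(\delta)$. Grazing collisions form a null set. The uniform
motion of the images affects none of these estimates.

For $g=0$ the speed is conserved. For $g>0$ we must exclude that it diverges
in finite time. Note first that friction and integrated noise in
Eq.~\eqref{eq:lang} vanish uniformly on $[0,\tau]$, in probability, and that
a non-grazing binary collision depends continuously on the incoming data.
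Stochastic trajectories whose initial states tend to a regular state thus
converge in probability to its trajectory, away from the collision times.

From Eqs.~\eqref{eq:lang} and~\eqref{eq:limit}, the mean of
$\sup_{[0,\tau]}|\vec p|$ is bounded uniformly in $m$, with collisions
contributing at most $\sqrt2J\tau$. The initial states whose trajectory
regularly reaches $|\vec p|>M$ before time $\tau$ form an open set. By the
convergence just described and Markov's inequality, its weight under $\mu$ is
$O(1/M)$. Hence $\mu$-almost every trajectory is regular.

Let $S_\tau$ denote the frictionless flow. The pair $(z(0),z(\tau))$ now
converges in distribution to $(z,S_\tau z)$ with $z$ drawn from $\mu$. Both
members have the same distribution, so $\mu$ is invariant. On the open set of
regular states $S_\tau$ is smooth, injective, and volume preserving. Thus
$\psi\circ S_\tau=\psi$ almost everywhere on this set, which proves (ii).

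\emph{Correlation and response.} If $\sigma$ is bounded, so is
$\mean{|\vec p|^4}$. Then $\theta$ and $\mat C(\tau)$ converge by uniform
integrability. By Eq.~\eqref{eq:sum}, the triples $(z(0),z(\tau),\vec s(0))$
are tight. Any limit has the form $(z,S_\tau z,\tilde{\vec s})$, where
$\tilde{\vec s}$ need not be a function of $z$. However,
Eq.~\eqref{eq:parts} holds both before and after the limit. The conditional
mean of $\tilde{\vec s}$ given $z$ is therefore $\vec s(z)$.

H\"older's inequality bounds the moment of order $4/3$ of
$|\vec p(\tau)||\vec s(0)|$, so the average in Eq.~\eqref{eq:R} converges. In
the limit $\vec p_1(\tau)$ is a function of $z$ alone. We may thus replace
$\tilde{\vec s}$ by $\vec s(z)$, which proves (iii).


\section{Active contacts}
\label{sec:geo}

Let $\mathcal D'\supset\mathcal D$ be the connected component obtained by
requiring $|\br|>1$ for the active contacts only. A boundary point of
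$\mathcal D$ inside $\mathcal D'$ has at least two contacts, because a single
contact would be active. For $L>2$ two simultaneous contacts belong to
different pairs. The configurations with two or more contacts therefore form
a locally finite union $Z$ of manifolds of codimension two.

Removing $Z$ leaves $\mathcal D'$ connected. Since $\mathcal D$ is both open
and closed in $\mathcal D'\setminus Z$, the two sets coincide. Overlap is an
open condition, so $\mathcal D'$ contains no overlapping configuration. In
other words, a path that starts in $\mathcal D$ and respects the active
contacts cannot end in an overlap. The paths below are understood to be
projected onto $V$.

Suppose that the graph of active contacts were disconnected. We could then
translate one of its parts rigidly until it overlaps another. This respects
all active contacts, which is impossible.

Suppose next that all active contacts had $l_y=0$. Take a sphere with the
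largest $y$ coordinate and raise it until it is more than one diameter above
all the others. None of its active separations decreases on the way. From
there we can move it onto an image of another sphere far above, again
respecting all active contacts. This is impossible as well.


\end{document}
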